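\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Rem}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\tF}{\widetilde{\F}}
\newcommand{\tE}{\widetilde{\E}}
\newcommand{\tL}{\widetilde{\L}}
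\newcommand{\tS}{\widetilde{S}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\id}{\operatorname{id}}

\title{Linking systems relative to a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every saturated fusion action system has a centric linking action system, unique up to isomorphism, and we give a saturation criterion for fusion action systems. This solves two problems left open by Gelvin. As applications, we classify extensions of finite groups by centric linking localities in terms of fusion alone, prove a Martino--Priddy theorem for group extensions, and attach a locality to every extension of a block.
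\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Chermak \cite{Ch}, every saturated fusion system has a unique centric linking system. This contains the Martino--Priddy conjecture \cite{MP}, first proved by Oliver \cite{Ol04,Ol06}, which says that the $p$-fusion of a finite group $G$ determines the $p$-completion of $BG$. Often, however, $G$ comes with a homomorphism $\rho$ to a second finite group which should not be forgotten. This happens when $G$ acts on a finite set, when $G$ is given as an extension, and in the Clifford theory of blocks. The linking system of $G$ is then too coarse, since $\rho$ need not factor through it.

\smallskip

In 2010, Gelvin \cite{Gelvin} introduced \emph{fusion action systems} and \emph{linking action systems} for this situation. He showed that the linking action system of a finite $G$-set recovers its $p$-completed Borel construction, and he set up an obstruction theory for the existence and uniqueness of linking action systems. Whether the obstructions vanish was left open. He also pointed out the need for a saturation criterion like the one for fusion systems in \cite{BCGLO}. To our knowledge both problems have remained open, apart from the extreme cases of trivial and of faithful actions. We solve them in this paper.

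\smallskip

The guiding idea comes from the work of Grazian and Henke \cite{GH} on kernels of localities: an extension is controlled by the overgroups of the centric radical subgroups of its kernel. Their results concern ordinary fusion systems, in which the quotient group is not visible. We make it visible by adjoining a faithful module. The quotient group then becomes the automizer of a normal $p$-subgroup, and the kernel becomes the centralizer of that subgroup.

\smallskip

\textbf{Unless stated otherwise, $\Gamma$ is a finite group, $S$ is a finite $p$-group, $\ell\colon S\to\Gamma$ is a homomorphism, and $T:=\ker(\ell)$.}

\smallskip

Our reference for fusion systems is \cite[Part~I]{AKO}. Maps are written on the left, and $c_g(x)={}^gx=gxg^{-1}$. For $s\in S$ put $\hat{s}:=(c_s,\ell(s))$.

\begin{defn}\label{D:Graded}
A \emph{$\Gamma$-graded fusion system} over $S$ is a category $\X$ whose objects are the subgroups of $S$. The set $\X(P,Q)$ of morphisms from $P$ to $Q$ consists of pairs $(\phi,\gamma)$, where $\phi\colon P\to Q$ is an injective homomorphism, $\gamma\in\Gamma$, and
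\[\ell(\phi(x))=\gamma\,\ell(x)\,\gamma^{-1}\quad\mbox{for all }x\in P.\]
Composition is componentwise, and the following are required:
\begin{itemize}
\item $\hat{s}\in\X(P,Q)$ whenever $s\in S$ and ${}^sP\leq Q$;
\item if $(\phi,\gamma)\in\X(P,Q)$, then $(\phi,\gamma)$ is an isomorphism in $\X$ from $P$ to $\phi(P)$.
\end{itemize}
We call $\gamma$ the \emph{degree} of $(\phi,\gamma)$. Restrictions and extensions of a morphism are understood to have the same degree. The \emph{core} of $\X$ is the fusion system over $T$ formed by the maps $\phi$ between subgroups of $T$ for which $(\phi,1)$ lies in $\X$.
\end{defn}

If $\Gamma$ is the symmetric group on a finite set, these are Gelvin's fusion action systems. If $\Gamma=1$, they are fusion systems. A homomorphism $\rho\colon G\to\Gamma$ from a finite group with $S\in\Syl_p(G)$ and $\rho|_S=\ell$ gives the example $\X_S(G,\rho)$, whose morphisms are the pairs $(c_g,\rho(g))$ with $g\in G$.

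\smallskip

Write $\X(P):=\X(P,P)$, and for $R\leq S$ let $\X_R(P)\leq\X(P)$ consist of the $\hat{s}$ with $s\in N_R(P)$. Set $\Out_\X(P):=\X(P)/\X_P(P)$ and $\Out_S(P):=\X_S(P)/\X_P(P)$.

\begin{defn}\label{D:Saturated}
Let $\X$ be a $\Gamma$-graded fusion system over $S$, let $P\leq S$, and let $\Delta$ be a set of subgroups of $S$.
\begin{itemize}
\item $P$ is \emph{fully automized} if $\X_S(P)\in\Syl_p(\X(P))$. It is \emph{receptive} if every isomorphism $f\in\X(Q,P)$ extends in $\X$ to
\[N_f:=\{s\in N_S(Q)\colon f\circ\hat{s}\circ f^{-1}\in\X_S(P)\}.\]
\item $P$ is \emph{centric} if $C_T(Q)\leq Q$ for all $\X$-conjugates $Q$ of $P$. It is \emph{critical} if moreover $\Out_S(Q)\cap O_p(\Out_\X(Q))=1$ for all such $Q$. The set of centric subgroups is denoted by $\X^c$.
\item $\Delta$ is \emph{$\X$-closed} if it is non-empty and contains all $\X$-conjugates and overgroups of its members.
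\item $\X$ is \emph{$\Delta$-generated} if each morphism is a composite of restrictions of morphisms between members of $\Delta$. It is \emph{$\Delta$-saturated} if each member of $\Delta$ has a fully automized and receptive conjugate, and \emph{saturated} if this holds for all subgroups of $S$.
\end{itemize}
\end{defn}

The form of the saturation axioms used in \cite{Gelvin} is discussed in Remark~\ref{R:Axioms}.

\subsection{Existence and uniqueness}
Let $\T_\Delta(S)$ be the category with object set $\Delta$ in which the morphisms from $P$ to $Q$ are the elements $s\in S$ with ${}^sP\leq Q$.

\begin{defn}\label{D:Linking}
Let $\Delta\subseteq\X^c$ be $\X$-closed. A \emph{linking system} for $\X$ on $\Delta$ is a category $\C$ with object set $\Delta$, together with functors $\delta\colon\T_\Delta(S)\to\C$ and $\pi\colon\C\to\X$ which fix every object and satisfy the following for all $P,Q\in\Delta$:
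\begin{itemize}
\item[(A)] $C_T(P)$ acts freely on $\C(P,Q)$ by $\psi\mapsto\psi\circ\delta(z)$, and $\pi$ induces a bijection $\C(P,Q)/C_T(P)\to\X(P,Q)$.
\item[(B)] $\pi(\delta(s))=\hat{s}$ for every morphism $s$ of $\T_\Delta(S)$.
\item[(C)] If $\psi\in\C(P,Q)$, $\pi(\psi)=(\phi,\gamma)$ and $x\in P$, then $\psi\circ\delta(x)=\delta(\phi(x))\circ\psi$.
\end{itemize}
An \emph{isomorphism} of linking systems is an invertible functor commuting with $\delta$ and $\pi$.
\end{defn}

For $\Delta=\X^c$ these are Gelvin's centric linking action systems. His obstructions involve the \emph{orbit category} $\Or(\X^\Delta)$, with object set $\Delta$ and morphism sets $\X_Q(Q)\backslash\X(P,Q)$. On it lives the contravariant functor $\Z_\X$ which takes $P$ to $C_T(P)=Z(P)\cap T$ and the class of $(\phi,\gamma)$ to the restriction of $\phi^{-1}$.

\smallskip

The core $\E$ of a saturated system $\X$ is saturated, and $\E^c\subseteq\X^c$ (see Lemma~\ref{L:Core}). So the choice $\Delta=\X^c$ is allowed in our main theorem. As usual, $\E^{cr}$ is the set of $\E$-centric $\E$-radical subgroups.

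\begin{Th}\label{T:Main}
Let $\X$ be a saturated $\Gamma$-graded fusion system with core $\E$, and let $\Delta$ be $\X$-closed with $\E^{cr}\subseteq\Delta\subseteq\X^c$. Then the following hold:
\begin{itemize}
\item[(a)] There is a linking system for $\X$ on $\Delta$, and any two are isomorphic.
\item[(b)] $\varprojlim^i_{\Or(\X^\Delta)}\Z_\X=0$ for all $i\geq2$, and also for $i=1$ if $p$ is odd.
\end{itemize}
\end{Th}

The case $\Gamma=1$ is due to Chermak and Oliver, and it is an ingredient of the proof. Thanks to Glauberman and Lynd \cite{GL}, Theorem~\ref{T:Main} does not depend on the classification of finite simple groups.

\subsection{Recognizing saturation}
Let $\E$ be a fusion system over $T$ contained in the core of $\X$. We call $\E$ \emph{$\X$-invariant} if two conditions hold. Firstly, $\alpha$ induces an automorphism of $\E$ for every $(\alpha,\gamma)\in\X(T)$. Secondly, for $P\leq T$, every $(\phi,\gamma)\in\X(P,T)$ factors as $(\alpha,\gamma)\circ(\psi,1)$ with $(\alpha,\gamma)\in\X(T)$ and $\psi\in\Hom_\E(P,T)$.

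\begin{Th}\label{T:Saturation}
Let $\X$ be a $\Gamma$-graded fusion system which is $\Delta$-generated and $\Delta$-saturated for an $\X$-closed set $\Delta$. Then $\X$ is saturated if one of the following holds:
\begin{itemize}
\item[(a)] $\Delta$ contains every critical subgroup.
\item[(b)] $\E^{cr}\subseteq\Delta$ for some saturated $\X$-invariant fusion system $\E$ over $T$.
\end{itemize}
\end{Th}

Part (a) is a criterion of the kind Gelvin asked for. Part (b) is the graded form of \cite[Theorem~1]{GH}, and it is the one needed for the next result.

\subsection{Localities with kernels}
Following \cite{GH}, a partial normal subgroup $\N$ of a locality $(\L,\Delta,S)$ is a \emph{kernel} if $P\cap\N\in\Delta$ for all $P\in\Delta$. In that case $\N$ is a locality, whose objects are the members of $\Delta$ contained in $\N$, and $\L/\N$ is a group.

\begin{defn}
A \emph{centric $\Gamma$-extension} is a locality $(\L,\Delta,S)$ with a surjective homomorphism of partial groups $\rho\colon\L\to\Gamma$ such that $\rho|_S=\ell$, $\N:=\ker(\rho)$ is a kernel, and $\N$ is a linking locality with object set $\F_T(\N)^c$. Two of them are \emph{equivalent} if some isomorphism between them is the identity on $S$ and commutes with the maps to $\Gamma$. We write $\X_S(\L,\rho)$ for the $\Gamma$-graded fusion system generated by the pairs $(c_g,\rho(g))$ with $g\in\L$.
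\end{defn}

\begin{Th}\label{T:Kernels}
The assignment $(\L,\rho)\mapsto\X_S(\L,\rho)$ is a bijection from the equivalence classes of centric $\Gamma$-extensions to the saturated $\Gamma$-graded fusion systems over $S$ in which every element of $\Gamma$ occurs as a degree. The core of $\X_S(\L,\rho)$ is $\F_T(\ker(\rho))$.
\end{Th}

\subsection{Extensions of groups and of blocks}
An epimorphism $G\to\Gamma$ with kernel $N$ gives a fibration $BG\to B\Gamma$. Its fibrewise $p$-completion \cite[Section~I.8]{BK} is a fibration over $B\Gamma$ with fibre $BN^\wedge_p$. For $\Gamma=1$ the next theorem is the Martino--Priddy conjecture.

\begin{Th}\label{T:MP}
For $i=1,2$ let $\rho_i\colon G_i\to\Gamma$ be an epimorphism of finite groups, and let $Y_i\to B\Gamma$ be the fibrewise $p$-completion of $B\rho_i$. Then the following are equivalent:
\begin{itemize}
\item[(i)] There are $S_i\in\Syl_p(G_i)$ and an isomorphism $\alpha\colon S_1\to S_2$ with $\rho_2\alpha=\rho_1|_{S_1}$ such that $(\phi,\gamma)\mapsto(\alpha\phi\alpha^{-1},\gamma)$ maps $\X_{S_1}(G_1,\rho_1)$ onto $\X_{S_2}(G_2,\rho_2)$.
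\item[(ii)] $Y_1$ and $Y_2$ are fibre homotopy equivalent over $B\Gamma$.
\end{itemize}
If they hold, then $(EG_1\times_{G_1}X)^\wedge_p\simeq(EG_2\times_{G_2}X)^\wedge_p$ for every $\Gamma$-CW-complex $X$.
\end{Th}

Let now $k$ be an algebraically closed field of characteristic $p$, let $N$ be a normal subgroup of a finite group $G$, and let $b$ be a $G$-stable block of $kN$. Conjugation of Brauer pairs in $G$ defines a $G/N$-graded fusion system $\X_b$ (see Subsection~\ref{SS:Blocks}).

\begin{Cor}\label{C:Blocks}
Up to equivalence, there is a unique centric $G/N$-extension $(\L,\rho)$ with $\X_S(\L,\rho)=\X_b$. Its kernel is the centric linking locality of the fusion system of $b$.
\end{Cor}

If $b$ is nilpotent, then $\L$ is a group, namely an extension of $G/N$ by a defect group of $b$. So Corollary~\ref{C:Blocks} carries the group constructed by K\"ulshammer and Puig \cite{KP} over to arbitrary blocks. It makes no assertion about the algebra $kGb$.

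\begin{Rem}
Extensions of linking systems and of localities were constructed by Oliver \cite{Ol10} and by Gonz\'alez \cite{Gonzalez}. Their input includes an action on the linking system or locality of the kernel. In Theorem~\ref{T:Kernels} the input consists of fusion data only, and such an action is part of the conclusion. The difference is substantial for $p=2$, where a linking system can have non-inner automorphisms which act trivially on the fusion system.

\smallskip

Fusion graded by a quotient group is already present in \cite{KP}. Forming a semidirect product with a faithful module is a familiar device in group theory, and we recall it in the context of nilpotent blocks from the work of Puig and Zhou \cite{PZ}. What is new here is its use for abstract systems with an arbitrary core. The fusion system underlying $\X_b$ was studied by Kessar and Stancu \cite{KS}, and the saturation of the core is due to Gelvin.
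\end{Rem}

\subsubsection*{Organization of the paper}
Section~\ref{S:Linear} introduces the linearization of a graded fusion system and proves Theorem~\ref{T:Saturation}. Theorems~\ref{T:Main} and~\ref{T:Kernels} are proved in Sections~\ref{S:Linking} and~\ref{S:Kernels}. Section~\ref{S:Groups} treats groups and blocks. There we also show that a saturated graded fusion system comes from a finite group if and only if its core does.

\section{Linearization and saturation}\label{S:Linear}

\textbf{From now on fix a finite faithful $\Fp\Gamma$-module $V$, for instance $V=\Fp\Gamma$. In this section $\X$ is a $\Gamma$-graded fusion system over $S$.}

\subsection{The linearization}
Let $S$ act on $V$ through $\ell$. For $P\leq S$ set $\tP:=V\rtimes P$. These are precisely the subgroups of $\tS$ containing $V$. For a set $\Delta$ of subgroups of $S$ put $\tD:=\{\tP\colon P\in\Delta\}$. If $f=(\phi,\gamma)\in\X(P,Q)$, then the identity in Definition~\ref{D:Graded} shows that
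\[\tilde{f}\colon\tP\to\tQ,\qquad vx\mapsto(\gamma v)\,\phi(x)\qquad(v\in V,\ x\in P)\]
is an injective homomorphism. The assignment $f\mapsto\tilde{f}$ respects composition and restriction. Moreover,
\begin{equation}\label{E:Commute}
\tilde{f}\circ c_v=c_{\gamma v}\circ\tilde{f}\qquad\mbox{for all }v\in V,
\end{equation}
and $\tilde{f}$ is conjugation by $s$ if $f=\hat{s}$. Hence the following defines a fusion system.

\begin{definition}
The \emph{linearization} of $\X$ is the fusion system $\tF$ over $\tS$ whose morphisms are the restrictions of the maps $c_v\circ\tilde{f}$, with $v\in V$ and $f$ a morphism of $\X$.
\end{definition}

By construction, $V$ is normal in $\tF$. For a fusion system, the terms of Definition~\ref{D:Saturated} refer to the case $\Gamma=1$.

\begin{lemma}\label{L:Dictionary}
Let $P,Q\leq S$.
\begin{itemize}
\item[(a)] There is a surjective map
\[\theta\colon\Hom_{\tF}(\tP,\tQ)\to\X(P,Q),\qquad c_v\circ\tilde{f}\mapsto f,\]
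whose fibres are the orbits of $\Aut_V(\tQ)$. These maps respect composition and restriction.
\item[(b)] $N_{\tS}(\tP)=VN_S(P)$ and $C_{\tS}(\tP)=C_V(P)\times C_T(P)$.
\item[(c)] $P$ is fully automized, receptive, centric or critical in $\X$ if and only if $\tP$ has the same property in $\tF$.
\item[(d)] Every $\tF$-critical subgroup contains $V$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Let $f=(\phi,\gamma)$. The map $c_v\circ\tilde{f}$ induces $\phi$ on $\tP/V=P$ and acts on $V$ as $\gamma$. Since $V$ is faithful, it determines $f$. So $\theta$ is well defined, and the rest follows from \eqref{E:Commute}.

\smallskip

\textbf{(b)} The first equation is clear. As $V$ is faithful, $C_{\tS}(V)=V\times T$. Both factors are normalized by $P$, which gives the second equation.

\smallskip

\textbf{(c)} The $\tF$-conjugates of $\tP$ are the groups $\tQ$ with $Q$ an $\X$-conjugate of $P$. So the claim about centric subgroups follows from (b). By (a), $\theta\colon\Aut_{\tF}(\tP)\to\X(P)$ is an epimorphism whose kernel is the $p$-group $\Aut_V(\tP)$. The full preimages of $\X_S(P)$ and $\X_P(P)$ are $\Aut_{\tS}(\tP)$ and $\Inn(\tP)$. This proves the claims about fully automized and about critical subgroups.

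Let $g=c_v\circ\tilde{f}\colon\tQ\to\tP$ be an isomorphism. For $w\in V$ and $s\in N_S(Q)$ we have $\theta(g\circ c_{ws}\circ g^{-1})=f\circ\hat{s}\circ f^{-1}$. Thus $N_g=VN_f$. If $h$ extends $f$ to $N_f$, then $c_v\circ\tilde{h}$ extends $g$ to $N_g$. Conversely, $\theta$ takes an extension of $g$ to $N_g$ to an extension of $f$ to $N_f$. This proves the claim about receptive subgroups.

\smallskip

\textbf{(d)} Let $A$ be $\tF$-centric with $V\not\leq A$. Then $A<N_{VA}(A)=N_V(A)A$. As $C_{\tS}(A)\leq A$, it follows that $\Aut_V(A)\not\leq\Inn(A)$. Every $\tF$-automorphism of $A$ extends to an automorphism of $VA$ leaving $V$ invariant. So $\Aut_V(A)$ is a normal $p$-subgroup of $\Aut_{\tF}(A)$ contained in $\Aut_{\tS}(A)$, and $A$ is not critical.
\end{proof}

\subsection{Saturation}
We use two known criteria. Part (a) is \cite[Theorem~2.2]{BCGLO} and part (b) is \cite[Theorem~1]{GH}. Invariant subsystems are defined in \cite[Definition~I.6.1]{AKO}.

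\begin{theorem}\label{T:Known}
Let $\F$ be a fusion system which is $\Delta$-generated and $\Delta$-saturated for an $\F$-closed set $\Delta$. Then $\F$ is saturated if one of the following holds:
\begin{itemize}
\item[(a)] $\Delta$ contains every $\F$-critical subgroup.
\item[(b)] $\E^{cr}\subseteq\Delta$ for some saturated $\F$-invariant subsystem $\E$ of $\F$.
\end{itemize}
\end{theorem}

\begin{prop}\label{P:Saturated}
$\X$ is saturated if and only if $\tF$ is saturated.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of overgroups of $V$ in $\tS$. By Lemma~\ref{L:Dictionary}(c), $\X$ is saturated if and only if $\tF$ is $\Omega$-saturated. Now $\tF$ is $\Omega$-generated by definition, and $\Omega$ contains the critical subgroups by Lemma~\ref{L:Dictionary}(d). So Theorem~\ref{T:Known}(a) gives the assertion.
\end{proof}

\begin{remark}\label{R:Axioms}
Gelvin formulates saturation through Sylow and extension axioms, and shows that several of his Sylow conditions are redundant. The essential axioms are the following. If $|N_S(P)|$ is maximal in the conjugacy class of $P$, then $P$ is fully automized and $|C_T(P)|$ is maximal in that class. If $|C_T(P)|$ is maximal in the class, then $P$ is receptive. These axioms clearly imply saturation in our sense. Conversely, $|C_V(P)|$ is constant on conjugacy classes. So by Lemma~\ref{L:Dictionary}(b),(c) they are the Sylow and extension axioms for $\tF$ at the subgroups $\tP$. If $\X$ is saturated, they hold by Proposition~\ref{P:Saturated} and \cite[Theorem~I.2.5]{AKO}.
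\end{remark}

For a fusion system $\E$ over $T$ let $\tE:=\F_V(V)\times\E$. This is the fusion system over $V\times T$ whose morphisms are the restrictions of the maps $\id_V\times\psi$ with $\psi$ in $\E$.

\begin{lemma}\label{L:Invariant}
If $\E$ is saturated and $\X$-invariant, then $\tE$ is a saturated $\tF$-invariant subsystem of $\tF$, and $\tE^{cr}=\{V\times Q\colon Q\in\E^{cr}\}$.
\end{lemma}

\begin{proof}
A direct product of saturated fusion systems is saturated \cite[Theorem~I.6.6]{AKO}. Every $\tE$-centric subgroup contains the central subgroup $V$. Moreover, $V\times Q$ is $\tE$-centric if and only if $Q$ is $\E$-centric, and $\Out_{\tE}(V\times Q)\cong\Out_\E(Q)$. This gives the description of $\tE^{cr}$.

If $(\phi,\gamma)\in\X(P,S)$, then $\phi(P\cap T)=\phi(P)\cap T$ by Definition~\ref{D:Graded}. Also $V$ centralizes $V\times T$. Hence $V\times T$ is strongly closed in $\tF$, and the $\tF$-morphisms between its subgroups are the restrictions of the maps $\gamma\times\phi$ with $(\phi,\gamma)\in\X(P,T)$ and $P\leq T$. In particular, $\tE\subseteq\tF$. If $(\alpha,\gamma)\in\X(T)$, then conjugation by $\gamma\times\alpha$ takes $\id_V\times\psi$ to $\id_V\times\alpha\psi\alpha^{-1}$, so it preserves $\tE$. Finally, a factorization $(\phi,\gamma)=(\alpha,\gamma)\circ(\psi,1)$ gives $\gamma\times\phi=(\gamma\times\alpha)\circ(\id_V\times\psi)$, which is the Frattini condition.
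\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Saturation}]
The set $\tD$ is $\tF$-closed, and $\tF$ is $\tD$-saturated by Lemma~\ref{L:Dictionary}(c). Each $\tilde{f}$ is a composite of restrictions of morphisms between members of $\tD$, and each $c_v$ is an automorphism of $\tS\in\tD$. So $\tF$ is $\tD$-generated. In case (a), $\tD$ contains all $\tF$-critical subgroups by Lemma~\ref{L:Dictionary}(c),(d). In case (b), Lemma~\ref{L:Invariant} provides a saturated $\tF$-invariant subsystem $\tE$ with $\tE^{cr}\subseteq\tD$. In both cases $\tF$ is saturated by Theorem~\ref{T:Known}, and so $\X$ is saturated by Proposition~\ref{P:Saturated}.
\end{proof}

\subsection{The core}
Part (c) of the next lemma says that the core controls the radical subgroups of the linearization.

\begin{lemma}\label{L:Core}
Suppose $\X$ is saturated with core $\E$, and let $\Delta$ be an $\X$-closed set containing $\E^{cr}$.
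\begin{itemize}
\item[(a)] $\E$ is saturated and $\X$-invariant, and $\tE=C_{\tF}(V)$.
\item[(b)] $\E^c$ is closed under $\X$-conjugacy, and $\E^c\subseteq\X^c$. The set $\X^c$ is $\X$-closed.
\item[(c)] $\tF^{cr}\subseteq\tD$, and $\X$ is $\Delta$-generated.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} As $V$ is faithful, $c_v\circ\tilde{f}$ is the identity on $V$ if and only if $f$ has degree $1$. So $\tE=C_{\tF}(V)$, and this is saturated by Proposition~\ref{P:Saturated} and \cite[Theorem~I.5.5]{AKO}. Hence its quotient $\tE/V\cong\E$ is saturated (see \cite[Section~II.5]{AKO}).

Conjugation by an element of $\X(T)$ preserves the morphisms of degree $1$, so it preserves $\E$. Let $P\leq T$ and $(\phi,\gamma)\in\X(P,T)$. The restriction $f$ of this morphism to the trivial subgroup satisfies $T\leq N_f$. The trivial subgroup is its own only conjugate, so it is receptive. Thus $f$ extends to some $(\alpha,\gamma)\in\X(T,S)$, and $\alpha(T)=T$. Then $(\alpha,\gamma)^{-1}\circ(\phi,\gamma)$ has degree $1$. So $\E$ is $\X$-invariant.

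\smallskip

\textbf{(b)} The set $\E^c$ is preserved by $\E$-conjugacy and by automorphisms of $\E$, hence by $\X$-conjugacy. The other assertions follow from the definition of centric subgroups.

\smallskip

\textbf{(c)} By \cite[Lemma~1.20(d)]{AOV} (see also \cite[Lemma~4.6]{GH}), a centric radical subgroup of a saturated fusion system meets the underlying group of a saturated invariant subsystem in a centric radical subgroup of that subsystem. Let $R\in\tF^{cr}$. By (a) and Lemma~\ref{L:Invariant}, we obtain $R\cap(V\times T)=V\times Q$ with $Q\in\E^{cr}$. So $R=\tP$ for an overgroup $P$ of $Q$, and $P\in\Delta$. By Alperin's Fusion Theorem \cite[Theorem~I.3.6]{AKO}, every map $\tilde{f}$ is therefore a composite of restrictions of automorphisms of members of $\tD$. Applying $\theta$ shows that $\X$ is $\Delta$-generated.
\end{proof}

\section{Linking systems}\label{S:Linking}

For $\Gamma=1$, Definition~\ref{D:Linking} is the usual definition of a linking system with centric objects. We need the following theorem.

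\begin{theorem}[Chermak, Oliver, Glauberman--Lynd]\label{T:Chermak}
Let $\F$ be a saturated fusion system, and let $\Delta$ be $\F$-closed with $\F^{cr}\subseteq\Delta\subseteq\F^c$.
\begin{itemize}
\item[(a)] There is a linking system for $\F$ on $\Delta$, unique up to isomorphism. It is the transporter category of a linking locality over $\F$ with object set $\Delta$.
\item[(b)] $\varprojlim^i_{\Or(\F^\Delta)}\Z_\F=0$ for all $i\geq2$, and also for $i=1$ if $p$ is odd.
\end{itemize}
\end{theorem}

For $\Delta=\F^c$ see \cite{Ch}, \cite[Theorem~3.4]{Ol13} and \cite{GL}. For general $\Delta$, part (a) is \cite[Theorem~A]{Henke} combined with \cite[Appendix~A]{Ch}. Part (b) follows from the case $\Delta=\F^c$, since removing non-radical objects does not change higher limits \cite[Corollary~3.6]{BLO2}.

\smallskip

\textbf{For the rest of this section assume the hypothesis of Theorem~\ref{T:Main}.}

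\smallskip

By Lemmas~\ref{L:Dictionary} and~\ref{L:Core}(c), the set $\tD$ is $\tF$-closed and
\begin{equation}\label{E:Objects}
\tF^{cr}\subseteq\tD\subseteq\tF^c,\qquad Z(\tP)=C_V(P)\times C_T(P)\quad\mbox{for all }P\in\Delta.
\end{equation}
We show how to pass between linking systems for $\tF$ and for $\X$.

\begin{lemma}\label{L:Down}
Let $(\M,\td,\tp)$ be a linking system for $\tF$ on $\tD$. Then there is a linking system $\M/V$ for $\X$ on $\Delta$ with
\[(\M/V)(P,Q):=\td(V)\backslash\M(\tP,\tQ),\qquad\delta(s):=[\td(s)],\qquad\pi([\psi]):=\theta(\tp(\psi)).\]
An isomorphism $\M_1\to\M_2$ induces an isomorphism $\M_1/V\to\M_2/V$.
\end{lemma}

\begin{proof}
Let $\psi\in\M(\tP,\tQ)$ and $\theta(\tp(\psi))=(\phi,\gamma)$. Axiom (C) for $\M$ gives $\psi\circ\td(v)=\td(\gamma v)\circ\psi$ for all $v\in V$. So the class $[\psi]$ equals both $\td(V)\circ\psi$ and $\psi\circ\td(V)$, and composition of classes is well defined. Clearly $\delta$ and $\pi$ are well-defined functors satisfying (B). Axiom (C) holds because $\tp(\psi)(x)\in V\phi(x)$ for $x\in P$.

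It remains to check (A). The functor $\pi$ is surjective on morphism sets and constant on $C_T(P)$-orbits. Suppose $\pi([\psi'])=\pi([\psi])$. By Lemma~\ref{L:Dictionary}(a), there is $v\in V$ with $\tp(\psi')=\tp(\td(v)\circ\psi)$. By (A) for $\M$ and \eqref{E:Objects},
\[\psi'=\td(v)\circ\psi\circ\td(wz)\qquad\mbox{for some }w\in C_V(P),\ z\in C_T(P).\]
Thus $[\psi']=[\psi]\circ\delta(z)$. Now suppose that $z\in C_T(P)$ fixes $[\psi]$. Then $\psi\circ\td(z)=\psi\circ\td(v)$ for some $v\in V$. As $\tp(\psi)$ is injective, $c_v$ and $c_z$ agree on $\tP$, so $v\in Z(\tP)$. Since $Z(\tP)$ acts freely, $z=v\in T\cap V=1$. This proves (A). The last assertion holds because isomorphisms commute with $\td$ and $\tp$.
\end{proof}

\begin{lemma}\label{L:Up}
Let $(\C,\delta,\pi)$ be a linking system for $\X$ on $\Delta$. Then there is a linking system $V\rtimes\C$ for $\tF$ on $\tD$ with $(V\rtimes\C)/V\cong\C$.
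\end{lemma}

\begin{proof}
Take $V\times\C(P,Q)$ as the set of morphisms from $\tP$ to $\tQ$. For $\psi\in\C(P,Q)$ with $\pi(\psi)=f=(\phi,\gamma)$ define
\[(v,\psi)\circ(w,\chi):=(v+\gamma w,\,\psi\circ\chi),\qquad\tp(v,\psi):=c_v\circ\tilde{f},\qquad\td(vs):=(v,\delta(s)).\]
Degrees are multiplicative, so this is a category. By \eqref{E:Commute}, $\tp$ is a functor. As $\pi(\delta(s))$ has degree $\ell(s)$, also $\td$ is a functor, and (B) holds.

Let $w\in V$ and $x\in P$, and put $y:=\phi(x)$. Then $\tp(v,\psi)(wx)=(v+\gamma w-\ell(y)v)\,y$. Hence
\[\td\big(\tp(v,\psi)(wx)\big)\circ(v,\psi)=(v+\gamma w,\,\delta(y)\circ\psi)=(v+\gamma w,\,\psi\circ\delta(x))=(v,\psi)\circ\td(wx),\]
which is (C).

An element $wz$ of $Z(\tP)=C_V(P)\times C_T(P)$ sends $(v,\psi)$ to $(v+\gamma w,\psi\circ\delta(z))$, so $Z(\tP)$ acts freely. The functor $\tp$ is surjective on morphism sets. By Lemma~\ref{L:Dictionary}(a), we have $\tp(v',\psi')=\tp(v,\psi)$ if and only if $\pi(\psi')=\pi(\psi)$ and $v'-v$ centralizes $\tilde{f}(\tP)$. This means that $\psi'\in\psi\circ\delta(C_T(P))$ and $v'-v\in C_V(\phi(P))=\gamma C_V(P)$. So (A) holds. Finally, $[(v,\psi)]\mapsto\psi$ is an isomorphism from $(V\rtimes\C)/V$ to $\C$.
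\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Proposition~\ref{P:Saturated} and \eqref{E:Objects}, Theorem~\ref{T:Chermak} applies to $\tF$ and $\tD$.

\smallskip

\textbf{(a)} There is a linking system $\M$ for $\tF$ on $\tD$, and $\M/V$ is a linking system for $\X$ on $\Delta$. If $\C_1$ and $\C_2$ are linking systems for $\X$ on $\Delta$, then $V\rtimes\C_1\cong V\rtimes\C_2$. By Lemmas~\ref{L:Down} and~\ref{L:Up},
\[\C_1\cong(V\rtimes\C_1)/V\cong(V\rtimes\C_2)/V\cong\C_2.\]

\textbf{(b)} By Lemma~\ref{L:Dictionary}(a), $\theta$ induces an isomorphism of categories $\Or(\tF^{\tD})\to\Or(\X^\Delta)$. If $f=(\phi,\gamma)\in\X(P,Q)$, then $c_v\circ\tilde{f}$ acts on $V\times(P\cap T)$ as $\gamma\times\phi$. So the decomposition of $Z(\tP)$ in \eqref{E:Objects} is natural in $P$. Thus $\Z_\X$ is a direct summand of $\Z_{\tF}$, and its higher limits are direct summands of those of $\Z_{\tF}$. These vanish in the stated degrees.
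\end{proof}

\section{Localities with kernels}\label{S:Kernels}

For partial groups and localities we refer to \cite{Ch22} and \cite[Section~3]{GH}. Since we conjugate from the left, ${}^gx$ is the element denoted there by $x^{g^{-1}}$. The transporter category $\T_\Delta(\L)$ of a locality $(\L,\Delta,S)$ has object set $\Delta$. Its morphisms from $P$ to $Q$ are the $g\in\L$ for which ${}^gP$ is defined and contained in $Q$.

\begin{prop}\label{P:FromLocality}
Let $(\L,\Delta,S)$ with $\rho$ be a centric $\Gamma$-extension. Set $\N:=\ker(\rho)$, $\E:=\F_T(\N)$ and $\X:=\X_S(\L,\rho)$. Then the following hold:
\begin{itemize}
\item[(a)] $\Delta=\{P\leq S\colon P\cap T\in\E^c\}$, and $\T_\Delta(\L)$ is a linking system for $\X$ on $\Delta$, where $\delta$ is the inclusion and $\pi(g)=(c_g,\rho(g))$.
\item[(b)] $\X$ is saturated with core $\E$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{(a)} The description of $\Delta$ holds because $\N$ is a kernel with object set $\E^c$ and $\Delta$ is closed under overgroups. The set $\Delta$ is $\X$-closed. A morphism of $\X$ with source $P\in\Delta$ comes from a word in $\L$ which conjugates $P$ successively into $S$. The product of such a word is defined and induces the same morphism \cite[Lemma~3.8(c)]{GH}. So $\pi$ is surjective on morphism sets.

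For $Q\in\E^c$ we have $C_\N(Q)=Z(Q)\times O_{p'}(C_\N(Q))$. The second factor is trivial, since $N_\N(Q)$ is of characteristic $p$. Applying this to $Q=P\cap T$, we get
\begin{equation}\label{E:Centralizer}
C_\N(P)=C_T(P)\leq P\qquad\mbox{for all }P\in\Delta.
\end{equation}
In particular $\Delta\subseteq\X^c$. If two morphisms $g,h\colon P\to Q$ have the same image under $\pi$, then $g^{-1}h$ is defined and lies in $C_\N(P)$. With \eqref{E:Centralizer} and the cancellation rule this gives (A). Axioms (B) and (C) are clear.

\smallskip

\textbf{(b)} We verify the hypothesis of Theorem~\ref{T:Saturation}(b). By definition, $\X$ is $\Delta$-generated. Every conjugacy class in $\Delta$ contains some $P$ with $N_S(P)\in\Syl_p(N_\L(P))$, by \cite[Lemma~2.9]{Ch22}. Since $\X(P)=\pi(N_\L(P))$, such a subgroup $P$ is fully automized. Let $f=\pi(g)\in\X(Q,P)$ be an isomorphism. Then $c_g\colon N_\L(Q)\to N_\L(P)$ is a group isomorphism \cite[Lemma~3.8(b)]{GH}. For $s\in N_f$ we have $\pi({}^gs)\in\X_S(P)$, so ${}^gs\in N_S(P)C_\N(P)=N_S(P)$ by \eqref{E:Centralizer}. Hence $g$ conjugates $N_f$ into $S$, and $f$ extends to $N_f$. Thus $\X$ is $\Delta$-saturated.

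The fusion system $\E$ of the linking locality $\N$ is saturated, and $\E^{cr}\subseteq\Delta$. The group $\X(T)$ is the image of $N_\L(T)$, whose elements induce automorphisms of $\E$ by \cite[Lemma~5.2(d)]{GH}. By \cite[Lemma~3.13]{GH}, applied to $g^{-1}$, every $g\in\L$ is a product $hn$ with $h\in N_\L(T)$ and $n\in\N$ such that $c_g=c_h\circ c_n$ wherever $c_g$ maps $S$ into $S$. So on subgroups of $T$, each generator of $\X$ factors as $(\alpha,\gamma)\circ(\psi,1)$ with $(\alpha,\gamma)\in\X(T)$ and $\psi$ in $\E$. As $\X(T)$ preserves $\E$, composites of generators factor in the same way. Hence $\E$ is $\X$-invariant, and $\X$ is saturated by Theorem~\ref{T:Saturation}(b).

If a morphism between subgroups of $T$ has degree $1$, then so has its factor $(\alpha,\gamma)\in\X(T)$. This factor is then induced by an element of $N_\N(T)$. So the core of $\X$ is $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Kernels}]
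By Proposition~\ref{P:FromLocality}, the assignment is well defined and the core is as stated.

\smallskip

\noindent\emph{Step~1: Injectivity.} Suppose $\X_S(\L_1,\rho_1)=\X_S(\L_2,\rho_2)$. By Proposition~\ref{P:FromLocality}, the two localities have the same object set $\Delta$, and their transporter categories are linking systems for the same saturated system. Theorem~\ref{T:Main} gives an isomorphism $\beta\colon\T_\Delta(\L_1)\to\T_\Delta(\L_2)$ commuting with $\delta$ and $\pi$.

A locality is recovered from its transporter category as follows \cite[Appendix~A]{Ch}. Its elements are the classes of isomorphisms under the equivalence relation generated by restriction, and its product is induced by composition. Since $\beta$ commutes with $\delta$, it preserves inclusions and hence restrictions. So it induces an isomorphism $\L_1\to\L_2$ which is the identity on $S$. Since $\beta$ preserves degrees, this isomorphism commutes with the maps to $\Gamma$.

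\smallskip

\noindent\emph{Step~2: Surjectivity.} Let $\X$ be saturated with core $\E$, and assume that every element of $\Gamma$ is a degree. Set $\Delta:=\{P\leq S\colon P\cap T\in\E^c\}$. By Lemma~\ref{L:Core}(b), $\Delta$ is $\X$-closed and $\E^{cr}\subseteq\Delta\subseteq\X^c$. By \eqref{E:Objects} and Theorem~\ref{T:Chermak}(a), there is a linking locality $(\tL,\tD,\tS)$ over $\tF$ whose transporter category $\M$ is a linking system for $\tF$.

The subgroup $V$ lies in every object and is normal in $\tF$, so $\tL=N_{\tL}(V)$. By \cite[Theorem~4.3, Corollary~4.5]{Ch22}, the quotient $\L:=\tL/V$ is a locality with object set $\Delta$, where we identify $\tS/V$ with $S$. Its elements are the cosets $Vg$, and $\T_\Delta(\L)=\M/V$. Each $g\in\tL$ acts on $V$ as a unique element of $\Gamma$, which depends only on $Vg$. This defines a homomorphism $\rho\colon\L\to\Gamma$ extending $\ell$. By Lemma~\ref{L:Down}, $\X_S(\L,\rho)$ and $\X$ have the same morphisms between members of $\Delta$. Both are $\Delta$-generated (see Lemma~\ref{L:Core}(c)), so they are equal. In particular $\rho$ is surjective.

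Set $\N:=\ker(\rho)$. Then $P\cap\N=P\cap T\in\Delta$ for all $P\in\Delta$, so $\N$ is a kernel with object set $\E^c$. The fusion systems $\F_T(\N)$ and $\E$ have the same morphisms between members of $\E^c$ and are generated by them. Hence they are equal. For $Q\in\E^c$, axiom (A) gives $C_\N(Q)=Z(Q)$, so $N_\N(Q)$ is of characteristic $p$. Thus $\N$ is a linking locality, and $(\L,\rho)$ is a centric $\Gamma$-extension.
\end{proof}

\section{Groups and blocks}\label{S:Groups}

\subsection{Extensions of groups}
For a homomorphism $\rho\colon G\to\Gamma$ of finite groups set $\tG:=V\rtimes G$.

\begin{lemma}\label{L:Group}
Let $S\in\Syl_p(G)$, $\ell=\rho|_S$, $N:=\ker(\rho)$ and $\X:=\X_S(G,\rho)$. Then $\X$ is saturated with core $\F_T(N)$ and linearization $\F_{\tS}(\tG)$. Moreover, there is a linking system $\C(G)$ for $\X$ on $\X^c$ with morphism sets
\[\C(G)(P,Q)=\{g\in G\colon{}^gP\leq Q\}/O^p(C_N(P)).\]
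\end{lemma}

\begin{proof}
The core and the linearization are read off from the definitions. As $\tS\in\Syl_p(\tG)$, Proposition~\ref{P:Saturated} shows that $\X$ is saturated. Let $\M$ be the centric linking system of the group $\tG$, restricted to the objects containing $V$. Its morphisms from $\tP$ to $\tQ$ are the elements conjugating $\tP$ into $\tQ$, taken modulo $O^p(C_{\tG}(\tP))$. Since $C_{\tG}(\tP)=C_V(P)\times C_N(P)$, the linking system $\M/V$ has the stated morphism sets.
\end{proof}

We need two facts from \cite[Sections~1 and~2]{BLO1}. Let $H$ be a finite group. Let $\T^c(H)$ and $\L^c(H)$ be its transporter category and its linking system on the centric subgroups of a Sylow $p$-subgroup.
\begin{itemize}
\item[(F1)] The natural maps $BH\leftarrow|\T^c(H)|\to|\L^c(H)|$ are $\Fp$-homology equivalences.
\item[(F2)] For a finite $p$-group $A$, the natural map $\Hom(A,H)/H\to[BA,BH^\wedge_p]$ is bijective.
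\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:MP}]
Set $N_i:=\ker(\rho_i)$.

\smallskip

\noindent\emph{Step~1: (i) implies (ii).} Let $(G,\rho,S,N)$ be one of the two given situations, and put $\E:=\F_T(N)$. Let $\T^\circ$ be the transporter category of $G$ on $\E^c$, and let $\C^\circ$ be the full subcategory of $\C(G)$ on $\E^c$. Regarding groups as categories, we have functors $G\leftarrow\T^\circ\to\C^\circ$ which commute with the degree functors to $\Gamma$.

Let $\mathcal{D}$ be one of these three categories. The homotopy fibre of $|\mathcal{D}|\to B\Gamma$ is the covering space induced from the universal covering of $B\Gamma$. This is the nerve of the category of pairs $(P,\gamma)$, in which a morphism $P\to Q$ of degree $\eta$ leads from $(P,\gamma)$ to $(Q,\eta\gamma)$. The Frattini argument gives $\rho(N_G(T))=\Gamma$, and $N_G(T)$ permutes $\E^c$. So every pair is isomorphic to one of the form $(Q,1)$. Hence the homotopy fibre is equivalent to the nerve of the subcategory of morphisms of degree $1$. The induced maps of homotopy fibres are therefore
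\[BN\longleftarrow|\T^c(N)|\longrightarrow|\L^c(N)|.\]
By (F1), the fibrewise $p$-completions of $BG\to B\Gamma$ and $|\C^\circ|\to B\Gamma$ are equivalent over $B\Gamma$.

Now assume (i) and identify $S_1$ with $S_2$ via $\alpha$. By Lemma~\ref{L:Group} and Theorem~\ref{T:Main}, the linking systems $\C(G_1)$ and $\C(G_2)$ are isomorphic. An isomorphism fixes all objects and preserves degrees. So it restricts to an isomorphism $\C_1^\circ\to\C_2^\circ$ over $\Gamma$, and (ii) follows.

\smallskip

\noindent\emph{Step~2: Base change.} Assume (ii). For any map $B\to B\Gamma$, the map of homotopy pullbacks
\[BG_i\times_{B\Gamma}B\longrightarrow Y_i\times_{B\Gamma}B\]
is given on the fibres over $B$ by $BN_i\to(BN_i)^\wedge_p$. It is therefore an $\Fp$-homology equivalence. So a fibre homotopy equivalence $Y_1\to Y_2$ induces an equivalence between the $p$-completions of the spaces $BG_i\times_{B\Gamma}B$. For $B=E\Gamma\times_\Gamma X$ this is the last assertion of the theorem.

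\smallskip

\noindent\emph{Step~3: (ii) implies (i).} Apply Step~2 to $B=B(V\rtimes\Gamma)$, viewed as a fibration over $B\Gamma$ with fibre $BV$. We obtain an equivalence
\[h\colon(B\tG_1)^\wedge_p\longrightarrow(B\tG_2)^\wedge_p.\]
The map $BV\to Y_i\times_{B\Gamma}B$ induced by $V\leq\tG_i$ has the form $x\mapsto(y,x)$, where $y$ is a point in the fibre of $Y_i$. This fibre is connected, so the homotopy class of the map does not depend on $y$. Hence $h$ commutes up to homotopy with the maps from $BV$.

Choose $S_i\in\Syl_p(G_i)$. By (F2) and Sylow's Theorem, the restriction of $h$ to $B\tS_1$ is induced by a homomorphism $\sigma\colon\tS_1\to\tS_2$. In the same way, $h^{-1}$ gives a homomorphism in the opposite direction. Both composites are conjugate to inclusions, so $\sigma$ is an isomorphism. By (F2), an injective homomorphism $A\to\tS_i$ with $A\leq\tS_i$ lies in $\F_{\tS_i}(\tG_i)$ if and only if it induces the same homotopy class $BA\to(B\tG_i)^\wedge_p$ as the inclusion. So $\sigma$ is an isomorphism of fusion systems. Again by (F2), $\sigma|_V$ is conjugation by an element of $\tG_2$, and thus by an element $g\in G_2$. Replacing $S_2$ by ${}^{g^{-1}}S_2$ and $\sigma$ by $c_g^{-1}\circ\sigma$, we may assume $\sigma|_V=\id_V$.

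Let $\alpha\colon S_1\to S_2$ be the isomorphism induced by $\sigma$ modulo $V$. Comparing the actions on $V$ gives $\rho_2\alpha=\rho_1|_{S_1}$. By Lemmas~\ref{L:Group} and~\ref{L:Dictionary}(a), the morphisms of $\X_{S_i}(G_i,\rho_i)$ arise from the morphisms of $\F_{\tS_i}(\tG_i)$ between overgroups of $V$, by recording the map induced modulo $V$ and the action on $V$. So (i) holds.
\end{proof}

The following corollary is the only result of this paper which relies on the classification of finite simple groups.

\begin{cor}
A saturated $\Gamma$-graded fusion system $\X$ has the form $\X_S(G,\rho)$ for a finite group $G$ if and only if its core $\E$ is the fusion system of a finite group.
\end{cor}

\begin{proof}
One implication is part of Lemma~\ref{L:Group}. Suppose $\E$ is realizable. Then so is $\tE=C_{\tF}(V)$. This subsystem is normal in $\tF$ by \cite[6.7]{As08}. It contains all components of $\tF$, since these centralize $O_p(\tF)\geq V$ (see \cite[Chapter~9]{As11}). By \cite[Theorem~A]{BMOR}, a saturated fusion system is realizable if it has a realizable normal subsystem containing all its components. So $\tF=\F_{\tS}(H)$ for a finite group $H$ with $\tS\in\Syl_p(H)$. As $V$ is normal in $\tF$, we may replace $H$ by $N_H(V)$. The action on $V$ then defines a homomorphism $\rho\colon H/V\to\Gamma$, and $\X=\X_S(H/V,\rho)$ by Lemma~\ref{L:Dictionary}(a).
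\end{proof}

\subsection{Extensions of blocks}\label{SS:Blocks}
\textbf{Let $k$, $G$, $N$ and $b$ be as in Corollary~\ref{C:Blocks}, and set $\Gamma:=G/N$.}

\smallskip

As in \cite{KS}, a \emph{$(b,G)$-Brauer pair} $(P,e)$ consists of a $p$-subgroup $P$ of $G$ and a block $e$ of $kC_N(P)$ with $\Br_P(b)e=e$. Write $(P,e)\unlhd(Q,e')$ if $P\unlhd Q$, $e$ is $Q$-stable and $\Br_Q(e)e'=e'$. Let $\leq$ be the transitive closure of this relation. Fix a maximal pair $(S,e_S)$, and let $\ell\colon S\to\Gamma$ be the natural map, so that $T=S\cap N$. For each $P\leq S$ there is a unique $e_P$ with $(P,e_P)\leq(S,e_S)$. Define
\[\X_b(P,Q):=\{(c_g,gN)\colon g\in G,\ {}^g(P,e_P)\leq(Q,e_Q)\}.\]

\begin{proof}[Proof of Corollary~\ref{C:Blocks}]
Since $V$ is a normal $p$-subgroup of $\tG$, every central idempotent of $k\tG$ lies in $kC_{\tG}(V)=kV\otimes kN$, and hence in $kN$. So $b$ is a block of $k\tG$.

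For a $p$-subgroup $P$ of $G$ we have $C_{\tG}(\tP)=C_V(P)\times C_N(P)$. The blocks of this group are the blocks of $kC_N(P)$, and $\Br_{\tP}$ agrees with $\Br_P$ on $(kN)^P$. Thus $(P,e)\mapsto(\tP,e)$ is a $G$-equivariant isomorphism from the poset of $(b,G)$-Brauer pairs to the poset of those $b$-Brauer pairs of $\tG$ whose $p$-group contains $V$. The group $V$ fixes each of these pairs and lies in every defect group. Hence $(\tS,e_S)$ is a maximal $b$-Brauer pair of $\tG$.

The fusion system of $b$ over $\tS$ defined by this pair is saturated \cite[Theorem~IV.3.2]{AKO}. Its morphisms between overgroups of $V$ are exactly those of the linearization of $\X_b$. Whether $\tP$ is fully automized or receptive depends only on these morphisms. So $\X_b$ is saturated by Lemma~\ref{L:Dictionary}(c). As $G$ fixes the pair $(1,b)$, every element of $\Gamma$ is a degree.

By a theorem of Kn\"orr \cite{Knoerr}, a defect group of a block meets a normal subgroup in a defect group of any stable block which it covers. So $V\times T=\tS\cap(V\times N)$ is a defect group of $b$ as a block of $V\times N$. Therefore $(T,e_T)$ is a maximal $b$-Brauer pair of $N$. The core of $\X_b$ is by definition the fusion system of $b$ with respect to this pair. The assertion now follows from Theorem~\ref{T:Kernels}.
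\end{proof}

\end{document}
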